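\documentclass[11pt]{article}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\by}{\mathbf y}
\newcommand{\bU}{\mathbf U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\dist}{dist}

\allowdisplaybreaks

\title{A short proof of the Kingman limit for genealogies in bistable waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
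\maketitle

\begin{abstract}
Etheridge and Penington proved that in a spatial Moran model with selection against heterozygotes, the genealogy of a sample from the front of the advancing allele converges to Kingman's coalescent. We give a short, self-contained proof of their theorem, under weaker hypotheses. We study the probability, given the population at an earlier time, that prescribed individuals are the ancestors of the sample. This probability solves an exact linear recursion, and a single estimate over a time interval of fixed length determines its asymptotics. The argument needs no lower bound on the density in the tip of the wave and no separate estimate on simultaneous mergers.
\end{abstract}

\section{Introduction and main result}\label{sec:intro}

When a favoured allele spreads through a one-dimensional habitat, the copies found at the front descend from copies that were near the front in the past. The shape of their family tree depends on which part of the wave drives the advance. This paper is about the bistable case, in which the frequency of the favoured allele $A$ approximately solves
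\begin{equation}\label{eq:pde}
\partial_t p=\tfrac m2\,\partial_x^2p+s_0f(p),\qquad f(p)=pR(p),\qquad R(p)=(1-p)(2p-1+\alpha),
\end{equation}
with $m,s_0>0$ and $\alpha\in(0,1)$. This equation describes a diploid population in which $AA$ is fitter than $aa$ and heterozygotes are the least fit. It has the travelling wave solution $g(x-\nu t)$, where
\[
g(x)=(1+e^{\kappa x})^{-1},\qquad \kappa=\sqrt{2s_0/m},\qquad \nu=\alpha\sqrt{ms_0/2}.
\]

Etheridge and Penington~\cite{EP22} introduced a Moran model for this situation and proved that the genealogy of a sample from the front converges to Kingman's coalescent. Our purpose is to give a much shorter proof. We first recall the background, and then define the model in Section~\ref{subsec:model} and state the theorem in Section~\ref{subsec:result}.

\subsection*{Genealogies in pulled and pushed waves}

A Fisher--KPP wave is pulled by its tip. Its genealogy is expected to be the Bolthausen--Sznitman coalescent~\cite{BDMM07}, and this has been proved for branching Brownian motion with absorption~\cite{BBS13}. For waves that are pushed strongly enough from the bulk, Birzu, Hallatschek and Korolev~\cite{BHK18} predicted Kingman's coalescent instead, together with a formula for its time scale. The prediction was confirmed for bistable waves in~\cite{EP22}, and for a branching model of fully pushed fronts by Schertzer and Tourniaire~\cite{ST25}. More recently, Etheridge, Forien, Hughes and Penington~\cite{EFHP26} identified the fluctuations of the front position for the corresponding stochastic PDE throughout the fully pushed regime. We know of no proof of the Kingman limit for the Moran model other than the original one.

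\subsection*{Tracers and reproductive values}

Ancestry can be studied forwards in time by marking some individuals and following their descendants. Such \emph{tracers} were used by Hallatschek and Nelson~\cite{HN08} and by Durrett and Fan~\cite{DF16}, and they are the main tool of~\cite{EP22}. In the deterministic wave, the long-term contribution of an individual at position $x$ relative to the front is its \emph{reproductive value}
\begin{equation}\label{eq:h}
h(x)=\frac{g(x)e^{\alpha\kappa x}}{\int_\R g(y)^2e^{\alpha\kappa y}\,dy},
\end{equation}
and $gh$ is the stationary density of an ancestral lineage~\cite{RGHK12,GGHR12,BHK18}. If lineages reach this equilibrium long before they coalesce, one expects a Kingman limit, as in~\cite{NK02}. Weighting by reproductive value gives Wright--Fisher limits in the work of Tough~\cite{Tou21} on Fleming--Viot particle systems, and of Forien, Schertzer, Talyig\'as and Tourniaire~\cite{FSTT25} on populations with finitely many classes. We use tracers and reproductive values in the same spirit.

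The proof in~\cite{EP22} conditions on a large family of tracers and then follows the lineages backwards. Their transition probabilities have the local frequency of $A$ in the denominator. That frequency therefore has to be bounded above and below far into the tip. Further estimates control the excursions of lineages on either side of the front, the numbers of pairs and triples with a very recent common ancestor, and double mergers. We avoid these steps by working with probabilities \emph{per individual}, so that we never divide by the frequency in the tip.

\subsection{Definition of the model}\label{subsec:model}

The model is that of~\cite{EP22}. Let $n\in\N$ and $N=N(n)\in\N$, and put
\[
\Z_n=\tfrac1n\Z,\qquad [N]=\{1,\dots,N\},\qquad s_n=\frac{2s_0}{n^2},\qquad r_n=\frac{n^2}{2N}.
\]
An \emph{individual} is a pair $u=(x,i)\in\Z_n\times[N]$, and $x_u=x$ is its site. A \emph{configuration} $\xi$ gives each individual type $A$ or type $a$. We only consider configurations that are all $A$ far enough to the left and all $a$ far enough to the right. These form a countable set which the dynamics preserves.

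The configuration $\xi_t$ is driven by independent Poisson processes of four kinds. In each of them an offspring of $u$ may replace $v$, and the offspring has the type of $u$.
\begin{enumerate}
\item For distinct $u,v$ at the same site, at rate $r_n(1-(\alpha+1)s_n)$, the replacement takes place.
\item For distinct $u,v$ at the same site, at rate $r_n\alpha s_n$, it takes place if $u$ has type $A$.
\item For distinct $u,v,v'$ at the same site, at rate $r_ns_n/N$, it takes place if $u$ and $v'$ have the same type.
\item For $u,v$ at neighbouring sites, at rate $mr_n$, it takes place.
\end{enumerate}
Following offspring back to their parents defines the ancestor of any individual at any earlier time. Configurations and ancestors at time $t$ are taken after any event at time $t$.

Let $p_t(x)$ be the proportion of type $A$ at site $x$ at time $t$. The profile $p_0$ is deterministic, and the labels of the type $A$ individuals at time $0$ are chosen uniformly and independently at each site. The position of the front is
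\[
\mu_t=\mu(\xi_t)=\max\{x\in\Z_n:p_t(x)\ge1/2\}.
\]

\subsection{Main result}\label{subsec:result}

Write $\|\cdot\|_\infty$ for the supremum norm on $\Z_n$. Our assumption on the initial profile is
\begin{equation}\label{eq:A}
p_0(x)=0\ \text{ for }x\ge N,\qquad p_0(x)=1\ \text{ for }x\le-N,\qquad \|p_0-g\|_\infty\le b_1.\tag{A}
\end{equation}
The rate of coalescence will be
\begin{equation}\label{eq:lambda}
\lambda_n=(1+2m)\frac nN\int_\R g(x)h(x)^2\,dx
=\frac{(1+2m)n}{N}\,\frac{\int_\R g(x)^3e^{2\alpha\kappa x}\,dx}{\big(\int_\R g(x)^2e^{\alpha\kappa x}\,dx\big)^2}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$ and $m,s_0>0$. There is $b_1>0$ for which the following holds. Suppose that $N/n^3\to\infty$, that~\eqref{eq:A} holds, and that $T=T_n\in[N,N^2]$. Fix $k_0\in\N$ and $K_0\in(0,\infty)$. By any rule that is a function of $\xi_T$, choose $k_0$ distinct type $A$ individuals at time $T$ within distance $K_0$ of $\mu_T$. Let $\tau^n_{i,j}$ be the time, measured backwards from $T$, at which the $i$th and $j$th ancestral lineages coalesce. Then
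\[
(\lambda_n\tau^n_{i,j})_{i,j\in[k_0]}\xrightarrow{\ d\ }(\tau_{i,j})_{i,j\in[k_0]}\qquad\text{as }n\to\infty,
\]
where the $\tau_{i,j}$ are the coalescence times in Kingman's $k_0$-coalescent.
\end{theorem}

Here $\tau^n_{i,j}=\infty$ if the two lineages are still distinct at time $0$. Theorem~\ref{thm:main} contains Theorem~1.2 of~\cite{EP22}. That theorem assumes $N\ge n^{a_2}$ for some $a_2>3$, an upper bound $(\log N)^{a_0}\le\log n$, and a modulus of continuity for $p_0$ in addition to~\eqref{eq:A}. We do not revisit Theorem~1.1 of~\cite{EP22}, on the position of a single lineage, and we use no result from that paper.

\subsection{Strategy of the proof}\label{subsec:strategy}

Consider $k$ of the lineages. Let $\Psi_t(\xi,\bu)$ be the probability, given $\xi_t=\xi$, that their ancestors at time $t$ are the distinct individuals $\bu=(u_1,\dots,u_k)$. By the Markov property,
\[
\Psi_t(\xi,\bu)=\E_\xi\Big[\sum_{\bv\text{ descended from }\bu}\Psi_{t+L}(\xi_L,\bv)\Big],
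\qquad\text{and}\qquad \sum_{\bu}\Psi_t(\xi,\bu)\le1 .
\]
If $L$ is large, the descendants of $u_i$ are on average spread over the front in proportion to $g$, with total weight $h(x_{u_i}-\mu(\xi))$. The recursion therefore sends $\Psi_{t+L}$ to its total mass times a product of reproductive values, plus an error. We show that, as long as the profile stays close to the wave, this error is at most $\eta$ times $\Psi_{t+L}$ in a supremum norm weighted by $W=\sqrt h$, with $\eta$ as small as we like. The total mass is at most one, so the errors do not accumulate, and
\[
\Psi_t(\xi,\bu)\approx\Prob(\text{no merger yet}\mid\xi_t=\xi)\prod_{i=1}^k\frac{h(x_{u_i}-\mu(\xi))}{Nn}.
\]
Since $\alpha<1$, the weight $W$ is integrable. For this reason it is enough to know that $p_t$ is close to the wave in the ordinary supremum norm, and no rate of convergence is needed.

A merger happens when two of the ancestors are the parent and the offspring in a birth. Summing $\Psi_t$ over births shows that the first merger among any $k$ lineages occurs at rate $\binom k2\lambda_n$. Comparing this with the case $k=2$ rules out multiple mergers and identifies the limit.

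Section~\ref{sec:main} carries out this argument, assuming two propositions. The first, that the profile stays close to the wave, is proved in Section~\ref{sec:E}. The second, the estimate on the recursion, is proved in Section~\ref{sec:step}. Both rest on one deterministic lemma, which is deduced from Harris' ergodic theorem in Appendix~\ref{sec:app}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We assume $N/n^3\to\infty$ from now on. The proof has three parameters $\eta>0$, $L\in\N$ and $\delta>0$, which are chosen in this order before $n\to\infty$. Constants $C$, and those implicit in $\cO(\cdot)$, may depend on $\alpha,m,s_0,k_0,K_0$. Constants $C_L$ may also depend on $L$. Terms $o(1)$ tend to zero as $n\to\infty$ with the parameters fixed.

Let $W=\sqrt h$. The functions $h$ and $W$ decay exponentially at $\pm\infty$, their logarithms are Lipschitz, and $\int gh=1$. Since $g$ is decreasing with $g(0)=1/2$ and $g'<0$, for $z\in\R$ and $\epsilon\le1/4$,
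\begin{equation}\label{eq:mu}
\|p_t-g(\cdot-z)\|_\infty\le\epsilon\quad\Longrightarrow\quad|\mu_t-z|\le C(\epsilon+n^{-1}).
\end{equation}
Define the events
\[
D_{t,s}=\big\{\|p_{t+r}-g(\cdot-\mu_t-\nu r)\|_\infty\le\delta\ \ \forall r\in[0,s]\big\},
\qquad E=\bigcap_{t\in[T/2,T]}D_{t,L}.
\]
We call the configuration $\xi_t$ \emph{good} if $D_{t,0}$ holds.

\begin{prop}\label{prop:E}
There is $b_1=b_1(\alpha,m,s_0)>0$ such that, under~\eqref{eq:A}, $\Prob(E)\to1$ for every $L\in\N$ and $\delta>0$.
\end{prop}

We fix this $b_1$. For $k\in[k_0]$, let $\cU(\xi)$ be the set of $k$-tuples of distinct type $A$ individuals in $\xi$. For $\bu\in\cU(\xi)$, put
\[
h_\xi(\bu)=\prod_{i=1}^kh(x_{u_i}-\mu(\xi)),\qquad W_\xi(\bu)=h_\xi(\bu)^{1/2}.
\]
A \emph{relabelling} is a choice of a permutation of $[N]$ at each site. A function $\Psi(\xi,\bu)$, $\bu\in\cU(\xi)$, is \emph{symmetric} if it is unchanged when the same relabelling is applied to $\xi$ and $\bu$. It then depends on $\bu$ only through the sites $x_{u_1},\dots,x_{u_k}$. Let
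\[
\|\Psi\|=\sup_{\xi,\bu}\frac{(Nn)^k|\Psi(\xi,\bu)|}{W_\xi(\bu)},\qquad
\bar\Psi(\xi)=\sum_{\bu\in\cU(\xi)}\Psi(\xi,\bu),\qquad
\cT_s\Psi(\xi,\bu)=\E_\xi\Big[\one_{D_{0,s}}\sum_{\bv\succ\bu}\Psi(\xi_s,\bv)\Big].
\]
Here $\E_\xi$ refers to the model started from $\xi$, and $\bv\succ\bu$ means that, for every $i$, the individual $v_i$ at time $s$ descends from $u_i$ at time $0$. The operator $\cT_s$ preserves symmetry. The next proposition is the main estimate of the paper.

\begin{prop}\label{prop:step}
Let $k\in[k_0]$ and $\eta\in(0,1/2]$. There is $L\in\N$ such that, if $\delta$ is small enough and then $n$ is large enough, every symmetric $\Psi$ with $\|\Psi\|<\infty$ satisfies
\begin{equation}\label{eq:crude}
\|\cT_s\Psi\|\le C_L\|\Psi\|\qquad\text{for }s\in[0,L],
\end{equation}
and, for all $\xi$ and $\bu\in\cU(\xi)$,
\begin{equation}\label{eq:step}
\Big|(Nn)^k\cT_L\Psi(\xi,\bu)-h_\xi(\bu)\,\E_\xi\big[\one_{D_{0,L}}\bar\Psi(\xi_L)\big]\Big|\le\eta\,\|\Psi\|\,W_\xi(\bu).
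\end{equation}
\end{prop}

Let $\Pi^n(r)$ be the partition of $[k_0]$ in which $i$ and $j$ share a block if $\lambda_n\tau^n_{i,j}\le r$. For $I\subseteq[k_0]$, let $\sigma_I=\min\{\tau^n_{i,j}:i\ne j\in I\}$ be the time of the first merger within $I$. In Section~\ref{subsec:first} we deduce the following from the two propositions above.

\begin{prop}\label{prop:first}
Let $I\subseteq[k_0]$ have $k\ge2$ elements, let $0\le r<r'$, and let $B=B_n$ be an event determined by $(\Pi^n(s))_{s\le r}$. Then
\[
\Prob(B\cap\{\lambda_n\sigma_I>r'\})=e^{-\binom k2(r'-r)}\,\Prob(B\cap\{\lambda_n\sigma_I>r\})+o(1).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $r\ge0$, $s\in(0,1)$ and a partition $\pi$ with $k\ge2$ blocks. Let $B\subseteq\{\Pi^n(r)=\pi\}$ be determined by $\Pi^n$ up to time $r$. Let $I$ contain one element of each block of $\pi$, and let $Z$ be the number of pairs in $I$ that share a block of $\Pi^n(r+s)$. Proposition~\ref{prop:first}, applied to $I$ and to each pair in $I$, gives
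\[
\Prob(B\cap\{Z\ge1\})=\big(1-e^{-\binom k2s}\big)\Prob(B)+o(1),\qquad
\E[Z\one_B]=\binom k2(1-e^{-s})\,\Prob(B)+o(1).
\]
Subtracting, we find $\Prob(B\cap\{Z\ge2\})\le Cs^2+o(1)$. Hence the probability that $B$ occurs and a given pair of blocks merges, with no other change, is $s\Prob(B)+\cO(s^2)+o(1)$.

Now let $B$ be any event determined by $\Pi^n$ up to time $r$. For $r'\ge r$, consider the row vector $q_n(r')=(\Prob(B\cap\{\Pi^n(r')=\pi\}))_\pi$. If $\Theta$ is the generator of Kingman's coalescent, the previous paragraph, applied at time $r'$, shows that
\[
q_n(r'+s)=q_n(r')(\mathrm{Id}+s\Theta)+\cO(s^2)+o(1).
\]
Divide $[r,r']$ into $j$ equal steps, and let $n\to\infty$ and then $j\to\infty$. This gives $q_n(r')=q_n(r)e^{(r'-r)\Theta}+o(1)$. Since $\Pi^n(0)$ consists of singletons, the finite-dimensional distributions of $\Pi^n$ converge to those of Kingman's coalescent. The joint distribution function of the $\lambda_n\tau^n_{i,j}$ is given by these distributions, so it converges too.
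\end{proof}

\subsection{Proof of Proposition~\ref{prop:first}}\label{subsec:first}

We first make the sampling rule symmetric. Write it as $\chi(\xi_T)$. We may suppose that $\chi$ is defined on every configuration, since the site $\mu(\xi)$ always holds at least $N/2$ type $A$ individuals. Let $\varsigma$ be an independent uniform relabelling. The joint law of $\xi_0$ and the Poisson processes is invariant under relabelling, so the sample $\varsigma^{-1}\chi(\varsigma\xi_T)$ has a genealogy with the same law as that of $\chi(\xi_T)$. We use this randomised sample from now on.

Take $\eta\in(0,1/2]$, and take $L$ and $\delta\le\min(\eta,g(K_0)/2)$ as in Proposition~\ref{prop:step}. Write $\sigma=\sigma_I$, and let $\bU_t$ be the $k$-tuple of ancestors at time $t$ of the individuals indexed by $I$. Then $\bU_t\in\cU(\xi_t)$ if and only if $\sigma\ge T-t$. Define events $E_t$ backwards in time by
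\[
E_T=D_{T,0},\qquad E_t=D_{t,s}\cap E_{t+s}\quad\text{for $t<T$, where }s=L\wedge(T-t).
\]
The event $E_t$ depends only on the process from time $t$ onwards, and $E\subseteq E_t$ for $t\in[T/2,T]$. For $\bu\in\cU(\xi)$, let
\[
\Psi_t(\xi,\bu)=\Prob_{t,\xi}(E_t\cap\{\bU_t=\bu\}),\qquad
\Psi^B_t(\xi,\bu)=\Prob_{t,\xi}(B\cap E_t\cap\{\bU_t=\bu\}),
\]
where $\Prob_{t,\xi}$ refers to the model started from $\xi$ at time $t$. The first function is defined for $t\le T$ and the second for $t<T-r/\lambda_n$. Both are symmetric, and both vanish unless $\xi$ is good.

\begin{lemma}\label{lem:Psi}
For $n$ large enough and $t\le T$,
\begin{equation}\label{eq:apriori}
\|\Psi_t\|\le C+C_Ln^k\,2^{-(T-t)/L}.
\end{equation}
If $t\le T-r/\lambda_n-n$, then with $F_t=B\cap E_t\cap\{\sigma\ge T-t-L\}$,
\begin{equation}\label{eq:asymp}
(Nn)^k\Psi^B_t(\xi,\bu)=h_\xi(\bu)\,\Prob_{t,\xi}(F_t)+\cO(\eta)W_\xi(\bu).
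\end{equation}
\end{lemma}

\begin{proof}
In a good configuration, every site within distance $K_0$ of the front holds at least $g(K_0)N/2$ type $A$ individuals. By symmetry, $\Psi_T\le CN^{-k}$. Moreover $\Psi_T(\xi,\bu)=0$ unless all the $u_i$ are within distance $K_0$ of the front. Thus $\|\Psi_T\|\le Cn^k$.

The Markov property gives $\Psi_t=\cT_s\Psi_{t+s}$ with $s=L\wedge(T-t)$. By~\eqref{eq:crude}, $\|\Psi_t\|\le C_Ln^k$ for $t\in[T-L,T]$. For smaller $t$, we use~\eqref{eq:step} with $\bar\Psi_{t+L}\le1$ and $h_\xi\le CW_\xi$ to get
\[
\|\Psi_t\|\le C+\tfrac12\|\Psi_{t+L}\|.
\]
Iterating this proves~\eqref{eq:apriori}.

If $t\le T-r/\lambda_n-n$, then $B$ is determined by the process after time $t+L$, so $\Psi^B_t=\cT_L\Psi^B_{t+L}$. By~\eqref{eq:apriori}, $\|\Psi^B_{t+L}\|\le\|\Psi_{t+L}\|\le C$ for large $n$. Finally, $\E_\xi[\one_{D_{0,L}}\bar\Psi^B_{t+L}(\xi_L)]=\Prob_{t,\xi}(F_t)$. So~\eqref{eq:asymp} follows from~\eqref{eq:step}.
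\end{proof}

Call $(t,u,v)$ a \emph{birth} if at time $t$ an offspring of the type $A$ individual $u$ replaces $v$. For $j=1,2$, define a random measure on the time axis by
\[
\Lambda_j(J)=\frac2{(Nn)^2}\sum_{\text{births }(t,u,v):\ t\in J}h(x_u-\mu_{t-})^j.
\]

\begin{lemma}\label{lem:clock}
We have $\E[\Lambda_1(dt)]\le C\lambda_n\,dt$. If $J\subseteq[T/2,T]$ is a deterministic interval of length $|J|\le r'/\lambda_n$, then
\[
\E\Big[\sup_{J'}\big|\Lambda_2(J')-\lambda_n|J'|\big|\Big]\le Cr'\delta+o(1),
\]
where the supremum is over subintervals $J'$ of $J$.
\end{lemma}

\begin{proof}
Each type $A$ individual gives birth at rate $(1+2m)Nr_n(1+o(1))=(\frac12+m)n^2(1+o(1))$, uniformly in the configuration. So the compensator of $\Lambda_j$ has density
\[
(1+o(1))(1+2m)\frac nN\cdot\frac1n\sum_{x\in\Z_n}p_t(x)h(x-\mu_t)^j.
\]
This is always at most $C\lambda_n$. For $j=2$, on the event $E$, it equals $\lambda_n(1+\cO(\delta)+o(1))$ throughout $J$. The atoms of $\Lambda_2$ have size $\cO((Nn)^{-2})$, so its martingale part has variance $\cO(r'(Nn)^{-2})$ over $J$. Doob's inequality and Proposition~\ref{prop:E} give the result.
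\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:first}]
We have $\sigma=T-t$ exactly when there is a birth $(t,u,v)$ such that $\bU_t$ belongs to $\cU(\xi_t)$ and has both $u$ and $v$ among its entries. Let $J\subseteq[T/2,T-r/\lambda_n)$ be an interval. The strong Markov property at the times of births gives
\begin{equation}\label{eq:merger}
\Prob(B\cap\{T-\sigma\in J\})=\E\Big[\sum_{(t,u,v):\,t\in J}\ \sum_{\bu\in\cU(\xi_t):\,\bu\ni u,v}\Psi^B_t(\xi_t,\bu)\Big]+o(1).
\end{equation}
The error comes from inserting $E_t$ and is at most $\Prob(E^c)$. The same identity holds without $B$ for any interval $J\subseteq[T/2,T]$.

Consider a birth for which $\xi_t$ is good. Since $\|p_t-p_{t-}\|_\infty\le1/N$, \eqref{eq:mu} gives $|\mu_t-\mu_{t-}|\le C(\delta+n^{-1})$. Also $|x_u-x_v|\le n^{-1}$, and $n^{-1}\sum_xp_t(x)h(x-\mu_t)=1+\cO(\delta)+o(1)$. There are $k(k-1)$ ways to place $u$ and $v$ in $\bu$. Summing over the other entries, we obtain for large $n$
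\begin{align}
(Nn)^{-k}\sum_{\bu\ni u,v}W_{\xi_t}(\bu)&\le C(Nn)^{-2}h(x_u-\mu_{t-}),\label{eq:sumW}\\
(Nn)^{-k}\sum_{\bu\ni u,v}h_{\xi_t}(\bu)&=k(k-1)(Nn)^{-2}h(x_u-\mu_{t-})^2(1+\cO(\eta)).\label{eq:sumh}
\end{align}

We first check that short time intervals can be ignored. Apply~\eqref{eq:merger} without $B$ to a pair $I=\{i,j\}$ and an interval $J\subseteq[T/2,T]$ with $|J|\le n$. By~\eqref{eq:sumW}, \eqref{eq:apriori} with $k=2$, and Lemma~\ref{lem:clock},
\begin{equation}\label{eq:window}
\Prob(T-\tau^n_{i,j}\in J)\le C_L\lambda_n(n+n^2)+o(1)\longrightarrow0,
\end{equation}
because $n^3/N\to0$. For a general set $I$, the time $\sigma$ is one of the $\tau^n_{i,j}$, so $\Prob(T-\sigma\in J)\to0$ as well.

Now take $J=[T-r'/\lambda_n,\,T-r/\lambda_n-n]$. For large $n$ this lies in $[T/2,T]$, since $T\ge N$. Put $a_n(s)=\Prob(B\cap\{\lambda_n\sigma>s\})$. By~\eqref{eq:window}, the left side of~\eqref{eq:merger} is $a_n(r)-a_n(r')+o(1)$. On the right side, substitute~\eqref{eq:asymp} and use~\eqref{eq:sumW} and~\eqref{eq:sumh}. The error terms contribute $\cO(\eta)\E[\Lambda_1(J)]=\cO(\eta r')$. In the main term, the strong Markov property allows us to replace $\Prob_{t,\xi_t}(F_t)$ by $\one_{F_t}$. Therefore
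\[
a_n(r)-a_n(r')=\binom k2\E\Big[\int_J\one_{F_t}\,\Lambda_2(dt)\Big]+\cO(\eta r')+o(1).
\]
On $E\cap B$, the set of $t\in J$ for which $F_t$ occurs is the interval $J\cap[T-\sigma-L,\infty)$. Off $B$ it is empty. By Lemma~\ref{lem:clock} and Proposition~\ref{prop:E}, the expectation is thus, up to an error $\cO(\eta r')+o(1)$,
\[
\lambda_n\int_J\Prob(B\cap\{\sigma\ge T-t-L\})\,dt=\int_r^{r'}a_n(s)\,ds+\cO(\lambda_n(n+L)).
\]
The function $a_n$ does not depend on $\eta$, which was arbitrary. Hence, for every $r'>r$,
\[
a_n(r')=a_n(r)-\binom k2\int_r^{r'}a_n(s)\,ds+o(1).
\]
The error is bounded for $r'$ in compact sets. Solving this linear equation and using dominated convergence gives $a_n(r')=e^{-\binom k2(r'-r)}a_n(r)+o(1)$.
\end{proof}

\section{Event $E$ occurs with high probability}\label{sec:E}

We start with the equation for tracers, which we also need in Section~\ref{sec:step}. Equations of this kind appear in~\cite{DF16,EP22}. Mark a set of type $A$ individuals at time $0$, and let $Q_t(x)$ be the number of their descendants at site $x$ at time $t$. Consider one descendant, at a site holding $j=Np$ individuals of type $A$. Its birth rate minus its death rate is zero for events of the first kind. For events of the second and third kinds, it is respectively
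\begin{align*}
r_n\alpha s_n\big[(N-1)-(j-1)\big]&=\alpha s_0(1-p),\\
\frac{r_ns_n}N\big[(j-1)(N-2)-(j-1)(j-2)-(N-j)(N-j-1)\big]&=s_0(1-p)(2p-1).
\end{align*}
These add up to $s_0R(p)$. Through events of the fourth kind, the descendant sends offspring to each neighbouring site at rate $mn^2/2$ and dies at rate $mn^2$. With $\Delta_n\phi(x)=n^2(\phi(x+n^{-1})-2\phi(x)+\phi(x-n^{-1}))$, it follows that
\begin{equation}\label{eq:tracer}
dQ_t(x)=\big(\tfrac m2\Delta_nQ_t(x)+s_0R(p_t(x))Q_t(x)\big)\,dt+dM_t(x).
\end{equation}
Each event changes $Q$ by at most one, and at only one site. So the martingales $M(x)$ are orthogonal, have jumps of size one, and satisfy
\begin{equation}\label{eq:bracket}
d\langle M(x)\rangle_t\le Cn^2\sum_{y:\,|y-x|\le1/n}Q_t(y)\,dt.
\end{equation}
If all type $A$ individuals are marked, then $Q_t=Np_t$.

Let $X$ be the random walk on $\Z_n$ with generator $\frac m2\Delta_n$, and let $P_t(x,y)$ be its transition probabilities. For $t$ in a bounded interval, each exponential moment of $|X_t-X_0|$ is bounded uniformly in $n$. By the local central limit theorem~\cite[Chapter~2]{LL10},
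\begin{equation}\label{eq:l2}
\sum_yP_t(x,y)^2=P_{2t}(0,0)\le\frac C{n\sqrt t}.
\end{equation}
Define the kernel
\[
\cK_{s,t}(x,y)=\E\Big[\exp\Big(\int_s^ts_0R\big(g(X_r-\nu r)\big)\,dr\Big)\one_{\{X_t=y\}}\,\Big|\,X_s=x\Big],
\]
and define $\tilde\cK_{s,t}$ in the same way with $f'$ in place of $R$. By the Feynman--Kac formula, $\cK$ describes tracers in the exact wave, and $\tilde\cK$ describes small perturbations of the wave. Both kernels are at most $e^{C(t-s)}P_{t-s}$. Let
\[
\tilde h(x)=\frac{g'(x)e^{\alpha\kappa x}}{\int_\R g'(y)^2e^{\alpha\kappa y}\,dy},
\]
which decays exponentially at $\pm\infty$. The next lemma says that both kernels are close to rank one after a long time. It is proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:linear}
For every $\eta>0$ there is $L\in\N$ such that, for $n$ large enough,
\begin{align}
\sum_{y\in\Z_n}\big|\cK_{0,L}(x,y)-n^{-1}h(x)g(y-\nu L)\big|\,W(y-\nu L)&\le\eta W(x)&&\text{for all }x\in\Z_n,\label{eq:linA}\\
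\sum_{x\in\Z_n}\big|\tilde\cK_{0,L}(x,y)-n^{-1}\tilde h(x)g'(y-\nu L)\big|&\le\eta&&\text{for all }y\in\Z_n.\label{eq:linB}
\end{align}
\end{lemma}

The noise accumulated by the profile between times $t$ and $t+s$ is
\begin{equation}\label{eq:Y}
Y_{t,s}=p_{t+s}-P_sp_t-s_0\int_0^sP_{s-r}f(p_{t+r})\,dr.
\end{equation}

\begin{lemma}\label{lem:noise}
Assume~\eqref{eq:A} and fix $\ell\in\N$. The supremum of $\|Y_{t,s}\|_\infty$ over integers $t\in[0,N^2]$ and real $s\in[0,\ell]$ tends to zero in probability.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$. The rightmost site containing type $A$ advances by $n^{-1}$ at rate at most $mr_nN^2=mn^2N/2$. Its expected total advance by time $N^2+\ell$ is therefore $\cO(nN^3)=o(N^4)$. The same holds for the leftmost site containing type $a$, moving left. So with probability tending to one, $p_t=0$ on $[N^4,\infty)$ and $p_t=1$ on $(-\infty,-N^4]$ for all $t\le N^2+\ell$. On this event, since $f(0)=f(1)=0$, \eqref{eq:Y} shows that for $|x|\ge2N^4$,
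\[
|Y_{t,s}(x)|\le C\ell\sup_{r\le\ell}\Prob(|X_r-X_0|\ge N^4)=o(1).
\]

For the remaining sites we use Freedman's inequality, in the form of~\cite[Lemma~2.1]{vdG95}. It states that a martingale started at zero, with jumps bounded by $a$ and predictable quadratic variation bounded by $v$, exceeds $\epsilon$ with probability at most $\exp(-\epsilon^2/(2v+2a\epsilon))$. By~\eqref{eq:tracer},
\[
Y_{t,s}(x)=\frac1N\int_0^s\sum_yP_{s-r}(x,y)\,dM_{t+r}(y).
\]
By~\eqref{eq:bracket} and~\eqref{eq:l2}, we can take $a=1/N$ and $v=C\sqrt\ell\,n/N$. Thus $\Prob(|Y_{t,s}(x)|>\epsilon)\le2e^{-cN/n}$, with $c=c(\epsilon,\ell)>0$. As $N/n\ge N^{2/3}$, a union bound covers all integers $t\le N^2$, all $|x|\le2N^4$ and all $s\in N^{-2}\Z\cap[0,\ell]$.

It remains to pass between consecutive values of $s$ in this grid. The last two terms of~\eqref{eq:Y} are Lipschitz in $s$ with constant $\cO(\ell n^2)$, so they change by $o(1)$. The number of Poisson points that can affect a given site in time $N^{-2}$ is Poisson with mean $\cO(n^2/N)$. So $p_{t+s}(x)$ changes by more than $\epsilon$ with probability at most $Ce^{-\epsilon N}$, and a second union bound finishes the proof.
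\end{proof}

The rest of the argument is the classical proof that a linearly stable wave is stable up to translation (see~\cite{Sat76,FM77}), with the noise treated as a forcing term.

\begin{proof}[Proof of Proposition~\ref{prop:E}]
In this proof, constants do not depend on $k_0$ or $K_0$. Let $L_0$ be the integer given by Lemma~\ref{lem:linear} for $\eta=1/4$. It depends only on $\alpha,m,s_0$. Let $\epsilon_n$ be $n^{-1}$ plus the supremum in Lemma~\ref{lem:noise} with $\ell=L_0+L$. Then $\epsilon_n\to0$ in probability, and we work on the event that $\epsilon_n$ is small.

Fix an integer $t\le N^2$ and $z\in\Z_n$, and put
\[
g_s=g(\cdot-z-\nu s),\qquad d=\|p_t-g_0\|_\infty,\qquad w_s=p_{t+s}-g_s-Y_{t,s}.
\]
The wave $g_s$ solves~\eqref{eq:pde}, and $\Delta_ng_s=g_s''+\cO(n^{-2})$. Hence, by~\eqref{eq:Y},
\begin{equation}\label{eq:w}
\partial_sw_s=\tfrac m2\Delta_nw_s+s_0\big(f(p_{t+s})-f(g_s)\big)+\cO(n^{-2}),\qquad\|w_0\|_\infty=d.
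\end{equation}
Since $f$ is Lipschitz on $[0,1]$, Gronwall's inequality gives
\begin{equation}\label{eq:gronwall}
\|p_{t+s}-g_s\|_\infty\le Ce^{Cs}(d+\epsilon_n)\qquad\text{for }s\le\ell.
\end{equation}
For $s\le L_0$, Taylor's theorem then gives $f(p_{t+s})-f(g_s)=f'(g_s)w_s+\cO(d^2+\epsilon_n)$. Translate so that $z=0$. Duhamel's formula for~\eqref{eq:w} yields
\[
w_{L_0}(y)=\sum_xw_0(x)\tilde\cK_{0,L_0}(x,y)+\cO(d^2+\epsilon_n).
\]
By~\eqref{eq:linB}, the sum is within $d/4$ of $a\,g'(y-\nu L_0)$, where $a=n^{-1}\sum_xw_0(x)\tilde h(x)=\cO(d)$. This term is a shift of the wave, because
\[
g(y-\nu L_0)+a\,g'(y-\nu L_0)=g(y-\nu L_0+a)+\cO(d^2).
\]
Rounding the shift to a point of $\Z_n$ costs $\cO(n^{-1})$. Writing $\dist(p)=\inf_{z\in\Z_n}\|p-g(\cdot-z)\|_\infty$, we have shown that
\[
\dist(p_{t+L_0})\le\tfrac14\dist(p_t)+C_*\big(\dist(p_t)^2+\epsilon_n\big),
\]
where $C_*$ depends only on $\alpha,m,s_0$.

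Set $b_1=1/(4C_*)$. If $2C_*\epsilon_n\le b_1$, then~\eqref{eq:A} and induction give
\[
\dist(p_{jL_0})\le\min\big(b_1,\ 2^{-j}b_1+2C_*\epsilon_n\big)\qquad\text{whenever }jL_0\le N^2.
\]
For $t\in[T/2,T]$, apply~\eqref{eq:gronwall} from the last multiple of $L_0$ before $t$. This gives $z'\in\R$ with
\[
\sup_{s\le L}\|p_{t+s}-g(\cdot-z'-\nu s)\|_\infty\le C_L\big(2^{-N/(2L_0)}+\epsilon_n\big).
\]
By~\eqref{eq:mu}, we may replace $z'$ by $\mu_t$ after increasing $C_L$. The bound does not depend on $t$ and tends to zero in probability, so $\Prob(E)\to1$.
\end{proof}

\section{Proof of Proposition~\ref{prop:step}}\label{sec:step}

Fix $\xi$ and $\bu\in\cU(\xi)$, and write $x_i=x_{u_i}$. We may assume that $\xi$ is good, as otherwise $D_{0,s}$ cannot occur. By translation, we may also assume that $\mu(\xi)=0$. We take $L$ from Lemma~\ref{lem:linear}, and $\delta\le1/L$.

Let $S_1,\dots,S_k$ be disjoint nonempty sets of type $A$ individuals, with $S_i$ at site $x_i$. Let $\rho^i_s(y)$ be the number of descendants of $S_i$ at site $y$ at time $s$, divided by $|S_i|$. These families are dominated by Yule processes, so all their moments are finite. For a function $\rho$ on $\Z_n$, put
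\[
|\rho|_s=\sum_y|\rho(y)|\,W(y-\nu s).
\]
We use the same notation on $\Z_n^k$ with the product weight, so that $|\bigotimes_i\rho^i|_s=\prod_i|\rho^i|_s$.

Different families compete for the same places. This gives an upper bound which holds even for single individuals in the tip.

\begin{lemma}\label{lem:product}
For $s\le L$,
\[
\E_\xi\Big[\one_{D_{0,s}}\prod_{i=1}^k|\rho^i_s|_s\Big]\le C\prod_{i=1}^k|\cK_{0,s}(x_i,\cdot)|_s.
\]
\end{lemma}

\begin{proof}
Let $C_1$ be the Lipschitz constant of $s_0R$ on $[0,1]$. For $r\le s$, put
\[
\phi_r(x)=e^{C_1\delta(s-r)}|\cK_{r,s}(x,\cdot)|_s,\qquad H^i_r=\sum_x\rho^i_r(x)\phi_r(x).
\]
The backward equation for $\cK$ reads $\partial_r\phi_r+\frac m2\Delta_n\phi_r+s_0R(g(\cdot-\nu r))\phi_r=-C_1\delta\phi_r$. By~\eqref{eq:tracer}, the drift of $H^i$ is
\[
\sum_x\rho^i_r(x)\phi_r(x)\big(s_0R(p_r(x))-s_0R(g(x-\nu r))-C_1\delta\big).
\]
This is nonpositive until the first time $\tau$ at which $\|p_r-g(\cdot-\nu r)\|_\infty>\delta$.

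An event changes at most two of the $H^i$. If it changes two, then one increases and the other decreases. Every jump of $\prod_iH^i$ is therefore at most $\sum_i(H^i_r-H^i_{r-})\prod_{j\ne i}H^j_{r-}$. It follows that $\prod_iH^i_{r\wedge\tau}$ is a nonnegative supermartingale. On $D_{0,s}$ its value at time $s$ is $\prod_i|\rho^i_s|_s$. Its initial value is $\prod_i\phi_0(x_i)$, and $\delta s\le1$.
\end{proof}

A large family, on the other hand, stays close to the deterministic prediction $\varphi_i=\cK_{0,L}(x_i,\cdot)$.

\begin{lemma}\label{lem:lln}
If $|S_i|=n^3$ for every $i$, then
\[
\E_\xi\Big[\one_{D_{0,L}}\Big|\bigotimes_i\rho^i_L-\bigotimes_i\varphi_i\Big|_L\Big]\le C_L(\delta+n^{-1/2}).
\]
\end{lemma}

\begin{proof}
The total mass $Z^i_r=\sum_y\rho^i_r(y)$ starts at $1$ and has drift $\cO(Z^i_r)$ by~\eqref{eq:tracer}. It makes jumps of size $n^{-3}$ at rate at most $Cn^5Z^i_r$. By Taylor's theorem, the drift of $(1+Z^i_r)^{2k}$ is at most $C(1+Z^i_r)^{2k}$. Hence
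\begin{equation}\label{eq:moments}
\sup_{r\le L}\E_\xi\big[(1+Z^i_r)^{2k}\big]\le C_L.
\end{equation}
Let $M^i$ be the martingales in~\eqref{eq:tracer} for the family of $S_i$. Duhamel's formula gives
\[
\rho^i_L(y)-\varphi_i(y)=s_0\int_0^L\sum_x\big(R(p_r(x))-R(g(x-\nu r))\big)\rho^i_r(x)\cK_{r,L}(x,y)\,dr+\Gamma(y),
\]
where $\Gamma(y)=n^{-3}\int_0^L\sum_x\cK_{r,L}(x,y)\,dM^i_r(x)$. On $D_{0,L}$, the first term has $|\cdot|_L$-norm at most $C_L\delta\int_0^LZ^i_r\,dr$. For the second, we use Cauchy--Schwarz with $\sum_yW(y-\nu L)^2\le Cn$, and then~\eqref{eq:bracket} and~\eqref{eq:l2}:
\[
\E_\xi\big[|\Gamma|_L^2\big]\le Cn\sum_y\E_\xi\big[\Gamma(y)^2\big]\le C_L\,n\cdot n^{-6}\int_0^L\frac{n^5\,\E_\xi[Z^i_r]}{n\sqrt{L-r}}\,dr\le\frac{C_L}n.
\]
Thus $\E_\xi[\one_{D_{0,L}}|\rho^i_L-\varphi_i|_L^2]\le C_L(\delta^2+n^{-1})$. Now replace the factors of the tensor product one at a time. We have $|\rho^j_L|_L\le CZ^j_L$ and $|\varphi_j|_L\le C_L$, so H\"older's inequality and~\eqref{eq:moments} give the result.
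\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
For $\by\in\Z_n^k$, write $\Psi(\xi',\by)$ for the common value of $\Psi(\xi',\bv)$ on the tuples $\bv\in\cU(\xi')$ with sites $\by$. Set it to zero if there are no such tuples. By symmetry, $\cT_s\Psi(\xi,\cdot)$ is constant on $S_1\times\dots\times S_k$, where it equals $\cT_s\Psi(\xi,\bu)$. Averaging over this set gives
\begin{equation}\label{eq:average}
\cT_s\Psi(\xi,\bu)=\E_\xi\Big[\one_{D_{0,s}}\sum_{\by}\Psi(\xi_s,\by)\prod_i\rho^i_s(y_i)\Big],
\end{equation}
for any choice of the sets $S_i$. On $D_{0,s}$, \eqref{eq:mu} shows that $|\mu_s-\nu s|\le C$, and so
\begin{equation}\label{eq:Psibound}
(Nn)^k|\Psi(\xi_s,\by)|\le C\|\Psi\|\prod_iW(y_i-\nu s).
\end{equation}
Since $\log W$ is Lipschitz, $|\cK_{0,s}(x,\cdot)|_s\le C_LW(x)$. So~\eqref{eq:crude} follows from~\eqref{eq:average}, \eqref{eq:Psibound} and Lemma~\ref{lem:product}, with $S_i=\{u_i\}$.

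We turn to~\eqref{eq:step}. It is enough to prove it with $C\eta$ in place of $\eta$. On $D_{0,L}$, the number of tuples in $\cU(\xi_L)$ with sites $\by$ is
\[
N^k\Big(\prod_ig(y_i-\nu L)+\cO(\delta+N^{-1})\Big).
\]
Put $\psi_i(y)=n^{-1}h(x_i)g(y-\nu L)$. By~\eqref{eq:Psibound} and the bound $n^{-1}\sum_yW(y-\nu L)\le C$, on $D_{0,L}$ we have
\[
h_\xi(\bu)\bar\Psi(\xi_L)=(Nn)^k\sum_{\by}\Psi(\xi_L,\by)\prod_i\psi_i(y_i)+\cO(\delta+N^{-1})\|\Psi\|\,h_\xi(\bu).
\]
The last term is $\cO(\eta)\|\Psi\|W_\xi(\bu)$ if $\delta\le\eta$ and $n$ is large. Comparing with~\eqref{eq:average} and using~\eqref{eq:Psibound} again, we see that it suffices to find sets $S_i$ for which
\begin{equation}\label{eq:goal}
\E_\xi\Big[\one_{D_{0,L}}\Big|\bigotimes_i\rho^i_L-\bigotimes_i\psi_i\Big|_L\Big]\le C\eta\prod_iW(x_i).
\end{equation}
By the identity $h=W^2$ and by~\eqref{eq:linA},
\begin{equation}\label{eq:phipsi}
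|\psi_i|_L\le CW(x_i)^2,\qquad|\varphi_i-\psi_i|_L\le\eta W(x_i).
\end{equation}

Suppose first that $W(x_j)\le\eta$ for some $j$, so that one of the individuals is far from the front. Take $S_i=\{u_i\}$. By the triangle inequality, Lemma~\ref{lem:product} and~\eqref{eq:phipsi}, the left side of~\eqref{eq:goal} is at most
\[
C\prod_i|\varphi_i|_L+\prod_i|\psi_i|_L\le C\prod_i\big(W(x_i)+\eta\big)W(x_i)\le C\eta\prod_iW(x_i).
\]

Suppose instead that $W(x_i)>\eta$ for every $i$. Then the $x_i$ lie in a bounded set depending only on $\eta$, and $g$ is bounded below on this set. Since $\xi$ is good and $N/n^3\to\infty$, for $\delta$ small and $n$ large each $x_i$ holds at least $kn^3$ type $A$ individuals. We can therefore take $|S_i|=n^3$. By~\eqref{eq:phipsi}, $|\bigotimes_i\varphi_i-\bigotimes_i\psi_i|_L\le C\eta\prod_iW(x_i)$. For $\delta$ small and $n$ large, the bound in Lemma~\ref{lem:lln} is at most $\eta^{k+1}\le\eta\prod_iW(x_i)$. This proves~\eqref{eq:goal} in both cases.
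\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:linear}}\label{sec:app}

We use Harris' theorem in the following form~\cite[Theorem~1.2]{HM11}. Let $\mathcal P$ be a Markov kernel, and suppose that $V\ge0$ satisfies $\mathcal PV\le\gamma V+C$ for some $\gamma<1$. Suppose also that on each set $\{V\le a\}$ the measures $\mathcal P(z,\cdot)$ dominate a common nonzero measure. Then $\mathcal P$ has a unique invariant probability measure $\varpi$, and there are $C'<\infty$ and $\gamma'<1$ such that
\[
|\mathcal P^L\phi(z)-\varpi(\phi)|\le C'(\gamma')^L(1+V(z))\qquad\text{whenever }|\phi|\le1+V\text{ and }L\in\N.
\]

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
We prove both statements together. Let $\cL=\frac m2\partial_x^2+b\,\partial_x+c$, with the following choices:
\[
\begin{array}{c|ccccc}
 & b & c & G & G^* & w\\ \hline
\text{for }\eqref{eq:linA} & -\nu & s_0R(g) & h & g & W\\
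\text{for }\eqref{eq:linB} & \nu & s_0f'(g) & -g' & -\tilde h & 1
\end{array}
\]
The wave satisfies $\frac m2g''+\nu g'+s_0f(g)=0$, and $2\nu/m=\alpha\kappa$. Substituting $g\propto he^{-\alpha\kappa x}$ in this equation in the first case, and differentiating it in the second, we find $\cL G=0$. In both cases:
\begin{itemize}
\item $c$ is bounded and Lipschitz, and the logarithms of the positive functions $G,G^*,w$ have bounded first and second derivatives;
\item $GG^*$ is the probability density proportional to $G^2e^{2bx/m}$, and $\int G^*w<\infty$;
\item $V=w/G$ tends to infinity at $\pm\infty$, and $\cL w/w$ has strictly negative limits at $\pm\infty$.
\end{itemize}
To check the last claim in the first case, note that $\cL h=0$ gives $\cL W/W=\frac c2-\frac m8(h'/h)^2$. Here $h'/h\to\alpha\kappa$ and $c\to0$ at $-\infty$, while $c\to-(1-\alpha)s_0$ at $+\infty$. In the second case, $\cL w/w=c$ tends to $s_0f'(1)<0$ at $-\infty$ and to $s_0f'(0)<0$ at $+\infty$.

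\medskip\noindent\emph{The continuous semigroup.}
Let $\beta$ be a Brownian motion started at $0$ with variance $m$ per unit time. Put
\[
\mathcal S_L\psi(z)=\E\Big[\exp\Big(\int_0^Lc(z+\beta_r+br)\,dr\Big)\psi(z+\beta_L+bL)\Big].
\]
Since $\cL G=0$, Doob's transform gives $\mathcal S_L\psi=G\,\mathcal P^L(\psi/G)$. Here $\mathcal P$ is the time-one kernel of the diffusion with generator
\[
\mathcal A\phi=G^{-1}\cL(G\phi)=\tfrac m2\phi''+(b+mG'/G)\phi'.
\]
This diffusion has a bounded Lipschitz drift and invariant density $GG^*$. We have $\mathcal AV=(\cL w/w)V\le-\epsilon V+C$ for some $\epsilon>0$, so It\^o's formula gives $\mathcal PV\le e^{-\epsilon}V+C$. The formula for $\mathcal S_1$ shows that $\mathcal P(z,\cdot)$ has a density which is bounded below on compact sets, uniformly for $z$ in compact sets. The level sets of $V$ are compact and $\inf V>0$. Harris' theorem therefore gives
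\begin{equation}\label{eq:harris}
\Big|\mathcal S_L\psi(z)-G(z)\int_\R G^*\psi\Big|\le C(\gamma')^Lw(z)\qquad\text{whenever }|\psi|\le2w.
\end{equation}

\medskip\noindent\emph{Passing to the lattice.}
Fix $L$ and $z\in\R$, and let $\psi$ be a function on $z+bL+\Z_n$ with $|\psi|\le w$. Extend it to be constant on each interval $[y,y+n^{-1})$ between lattice points, so that $|\psi|\le2w$ for large $n$. Define $\mathcal S^n_L\psi(z)$ like $\mathcal S_L\psi(z)$, with the walk $X$ started at $0$ in place of $\beta$. Write $\lfloor\cdot\rfloor_n$ for rounding down to $\Z_n$.

Fix $\theta\in(0,1)$. By Donsker's theorem and Skorokhod's representation, we can couple $X$ and $\beta$ on $[0,L-\theta]$ so that their uniform distance tends to zero in probability. By the local central limit theorem and Scheff\'e's lemma, the total variation distance between the laws of $X_\theta$ and $\lfloor a_n+\beta_\theta\rfloor_n$ tends to zero whenever $a_n\to0$. We can therefore extend the coupling to $[0,L]$ so that
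\[
\Prob(X_L=\lfloor\beta_L\rfloor_n)\to1.
\]
On this event, $\psi$ takes the same value in $\mathcal S^n_L\psi(z)$ as in $\mathcal S_L\psi(z)$. The two integrals of $c$ differ by at most $C\theta+C_L(1\wedge\sup_{r\le L-\theta}|X_r-\beta_r|)$. Since $w(z+y)\le e^{C|y|}w(z)$, Cauchy--Schwarz and the exponential moments of $X_L$ and $\beta_L$ give
\[
|\mathcal S^n_L\psi(z)-\mathcal S_L\psi(z)|\le(C_L\theta+o(1))\,w(z),
\]
uniformly in $z$ and $\psi$. As $\theta$ is arbitrary, the left side is $o(1)w(z)$.

Finally, $\int G^*\psi=n^{-1}\sum_yG^*(y)\psi(y)+\cO(n^{-1})$ and $G\le Cw$. Choose $L$ so that $C(\gamma')^L\le\eta/2$ in~\eqref{eq:harris}, and take the supremum over $\psi$. For large $n$ and all $z\in\R$, we obtain
\[
\sum_{y\in z+bL+\Z_n}\Big|\E\Big[e^{\int_0^Lc(z+X_r+br)\,dr}\one_{\{z+X_L+bL=y\}}\Big]-n^{-1}G(z)G^*(y)\Big|\,w(y)\le\eta\,w(z).
\]
In the first case, with $z=x$, this is~\eqref{eq:linA}. In the second case, reversing time in the symmetric walk shows that, for $x,y\in\Z_n$ and $z=y-\nu L$,
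\[
\tilde\cK_{0,L}(x,y)=\E\Big[e^{\int_0^Lc(z+X_r+\nu r)\,dr}\one_{\{z+X_L+\nu L=x\}}\Big].
\]
The same inequality is then~\eqref{eq:linB}.
\end{proof}

\end{document}
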